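\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Packing thin tubes in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
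We show that tubes of arbitrarily small radius about geodesics can be packed in $\HH^3$ with density bounded away from zero. In a large class of closed arithmetic hyperbolic $3$-manifolds we construct, for every small $r$, a geodesic link of length $\asymp r^{-2}$ with an embedded tube of radius $r$. This is the largest order that volume allows. The links become equidistributed in the unit tangent bundle as $r\to0$.

We also prove that the optimal density $\delta(r)$ of periodic packings by tubes of radius $r$ is at least $45/(364\,\zeta(3)\cosh^2r)$ for every $r>0$, and deduce that $\inf_r\delta(r)>0$. Earlier work on this problem gave upper bounds. Our main construction takes the axes from the rational points of a form of the Klein quadric that contains no rational line.
\end{abstract}
\maketitle

\section{Introduction}
Let $M=\Gamma\backslash\HH^3$ be a closed orientable hyperbolic $3$-manifold. A \textit{geodesic link} $C\subset M$ is a finite union of disjoint simple closed geodesics, and $l(C)$ denotes its length. We call $C$ \textit{$r$-thick} if distinct geodesics in its preimage in $\HH^3$ are at distance at least $2r$. The open tubes of radius $r$ about these geodesics then form a periodic packing of $\HH^3$, of density
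\begin{equation}\label{density}
\frac{\pi\, l(C)\sinh^2r}{\vol(M)}\leq1.
\end{equation}
Let $\delta(r)$ be the supremum of this density over all $M$ and all $r$-thick $C$. Two basic questions arise as $r\to0$:
\begin{enumerate}
\item how long can an $r$-thick link in a fixed manifold be, and
\item does $\delta(r)$ stay bounded away from zero?
\end{enumerate}

In $\RR^3$, Bezdek and Kuperberg \cite{BK} proved that the optimal density of congruent infinite cylinders is $\pi/\sqrt{12}$, attained by parallel ones. In $\HH^3$ the problem has been studied for its use in volume estimates. Marshall and Martin \cite{MM2} proved the upper bound $(1+23e^{-r})\cdot0.853\ldots$, and Przeworski \cite{P1,P2} proved the upper bound $0.91$ for all radii. For large $r$, Dehn filling supplies packings of comparable density.

For small $r$ we know of no earlier construction whose density does not tend to zero. The parallel packing cannot be imitated, because neighboring geodesics diverge. In $\HH^2$ this divergence forces the optimal density of strips to be $O(r\log(1/r))$ \cite{MM1}, and by a theorem of Zeghib \cite{Ze}, $M$ has no continuous foliation by geodesics. We show that (2) nevertheless has an affirmative answer, and we answer (1) up to a constant factor for many arithmetic manifolds.

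We write $k\subset\CC$ for the invariant trace field of $M$, and $F=k\cap\RR$.

\begin{theorem}\label{main1}
Let $M_0$ be a closed orientable arithmetic hyperbolic $3$-manifold with $[k:F]=2$. Assume that
\begin{itemize}
\item[(a)] $M_0$ contains no immersed closed totally geodesic surface, or
\item[(b)] $F\neq\QQ$.
\end{itemize}
Then there is a finite cover $M$ of $M_0$, equal to $M_0$ in case (a), such that for every sufficiently small $r>0$ there is an $r$-thick geodesic link $C_r\subset M$ with
\[
l(C_r)\asymp_M r^{-2}.
\]
In particular, the embedded tube of radius $r$ about $C_r$ fills a proportion of $M$ that is bounded below independently of $r$. Moreover, $C_r$ becomes equidistributed in the unit tangent bundle of $M$ as $r\to0$.
\end{theorem}

\begin{remark}
Case (a) includes the manifold Vol3, for which $k=\QQ(\sqrt{-3})$ and the quaternion algebra ramifies above $2$ and $3$; see \cite{Re} and \cite[\S9.5]{MR}. Case (b) includes the Seifert--Weber dodecahedral space.
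\end{remark}

At any fixed scale, the links $C_r$ pass by themselves as often as random geodesics would. For $\rho_0>0$ and $0\leq\theta_1<\theta_2\leq\pi$, let $I_{\rho_0,\theta_1,\theta_2}(C)$ be the number of oriented geodesic arcs that meet $C$ orthogonally at both ends, have length in $(0,\rho_0)$, and have twist angle in $(\theta_1,\theta_2)$. The twist angle, taken modulo $\pi$, compares the tangent lines to $C$ at the two ends by parallel transport along the arc.

\begin{corollary}\label{cor1}
For fixed $\rho_0,\theta_1,\theta_2$, we have
\[
\lim_{r\to0}\frac{I_{\rho_0,\theta_1,\theta_2}(C_r)}{l(C_r)^2}=\frac1{\vol(M)}\int_0^{\rho_0}\int_{\theta_1}^{\theta_2}\left(\sinh^2\rho+\sin^2\theta\right)d\theta\,d\rho.
\]
\end{corollary}

\begin{remark}
Extrapolated to $\rho_0=2r$, this law would predict about $r^{-3}$ arcs shorter than $2r$, whereas $C_r$ has none. Heuristically, geodesics without special structure stop being $r$-thick by the time their length is about $r^{-1}$, which corresponds to density about $r$.
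\end{remark}

The proof rests on a bilinear form that detects crossings. A geodesic in $\HH^3$ is represented by a null vector of a real quadratic form $q$ of signature $(3,3)$, as in Pl\"ucker's line geometry. If $b$ is the associated bilinear form, then two suitably normalized vectors satisfy
\[
|b(v,w)|=2\sinh\rho\,|\sin\theta|,
\]
where $\rho$ is the distance and $\theta$ the twist angle between their geodesics. When $[k:F]=2$, a multiple of $q$ is defined over $F$, and in case (a) it has Witt index one. Hence $b$ never vanishes on two independent rational null vectors. By the product formula, geodesics of discriminant at most $D$ are then at distance $\gg D^{-1}$ from each other, while their total length is $\gg D^2$. In case (b) we use an anisotropic form instead, and vectors that are nearly null.

The closest earlier result is that of Chinburg and Reid \cite{CR}, who used the quaternion algebra to show that in certain arithmetic manifolds all closed geodesics are simple. Lemma \ref{witt} is an obstruction of the same kind, and the new point is that it yields separation of the best possible order. The use of division algebras to produce pairwise skew subspaces is classical in the theory of spreads \cite{An} and is also familiar from space-time codes \cite{SRS}.

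\subsection{Varying the manifold}
When the manifold may depend on $r$, we obtain an explicit bound for every radius.

\begin{theorem}\label{main2}
For every $r>0$, we have
\[
\delta(r)\geq\frac{45}{364\,\zeta(3)}\cdot\frac1{\cosh^2r}=\frac{0.1028\ldots}{\cosh^2r}.
\]
Moreover, $\inf_{r>0}\delta(r)>0$.
\end{theorem}

For the first assertion we work with one explicit lattice, count its null vectors by the circle method, and average over sublattices in the manner of the Minkowski--Hlawka theorem. The second assertion then follows from standard facts on Dehn filling.

\begin{remark}
These theorems determine the order of magnitude of $\delta(r)$, not its value. Our links have many components, and we make no claim about single closed geodesics. Question (1) remains open for the manifolds outside Theorem \ref{main1}, including all non-arithmetic ones.
\end{remark}

\section{The Crossing Form}

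\subsection{Parametrization}
Let $W$ be the space of complex $2\times2$ matrices of trace zero. The group $G=PSL_2(\CC)$ acts on $W$ by conjugation and preserves
\[
Q(v)=-\det v,\qquad B(v,w)=\tfrac12\tr(vw).
\]
We have $v^2=Q(v)$ and $vw+wv=2B(v,w)$. Regard $W$ as a real vector space of dimension $6$, and put
\[
P=\re Q,\qquad q=\im Q,\qquad b(v,w)=q(v+w)-q(v)-q(w)=2\im B(v,w).
\]
Let $e_1,e_2,e_3$ be the Pauli matrices, and write $v=\sum(x_j+iy_j)e_j$ with $x,y\in\RR^3$. Then
\begin{equation}\label{coords}
P(v)=|x|^2-|y|^2,\qquad q(v)=2x\cdot y,\qquad \|v\|^2:=\tfrac12\tr(vv^*)=|x|^2+|y|^2.
\end{equation}
Both $P$ and $q$ have signature $(3,3)$, and $|Q(v)|\leq\|v\|^2$.

If $Q(v)\neq0$, then $v$ acts on $\HH^3$ as a half-turn, whose axis we denote by $\gamma_v$. This identifies the space $\mathscr G$ of unoriented geodesics with the real $4$-manifold $\{Q=1\}/\pm1$. Let $o\in\HH^3$ be the point fixed by $PSU(2)$.

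\begin{lemma}\label{dist}
Assume that $Q(v)Q(w)\neq0$, and let $\rho=\dist(\gamma_v,\gamma_w)$. Then
\begin{equation}\label{cosh}
\frac{B(v,w)}{\sqrt{Q(v)}\sqrt{Q(w)}}=\pm\cosh(\rho+i\theta),
\end{equation}
where $\theta$ is the twist angle, and $\theta=0$ if the geodesics share an endpoint. Also
\begin{equation}\label{origin}
\cosh\left(2\dist(o,\gamma_v)\right)=\|v\|^2/|Q(v)|.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $Q(v)=Q(w)=1$. If the geodesics share an endpoint, then $\rho=0$, and we may take $v$ and $w$ upper triangular, so that $B(v,w)=\pm1$. Otherwise we move the common perpendicular to $\gamma_{e_1}$ and $v$ to $e_3$. With $\mu=\rho+i\theta$ we then have $\pm w=\exp(\mu e_1/2)e_3\exp(-\mu e_1/2)=\exp(\mu e_1)e_3$, which gives \eqref{cosh}. For \eqref{origin}, apply the formula $\cosh\dist(o,go)=\tr(gg^*)/(2|\det g|)$ to the half-turn $g=v$.
\end{proof}

Let $\kappa(\gamma_v,\gamma_w)$ be the absolute value of the imaginary part of \eqref{cosh}. Thus
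\begin{equation}\label{kappa}
\kappa(\gamma,\gamma')=\sinh\rho\,|\sin\theta|\leq\sinh\dist(\gamma,\gamma').
\end{equation}
If $Q(v)$ and $Q(w)$ are real and positive, then
\begin{equation}\label{cross}
\kappa(\gamma_v,\gamma_w)=\frac{|b(v,w)|}{2\sqrt{Q(v)Q(w)}}.
\end{equation}

\subsection{Preliminary estimates}
Let $\lambda$ be the $G$-invariant measure on $\mathscr G$, normalized so that $\int l(\gamma\cap A)\,d\lambda(\gamma)=\vol(A)$ for Borel sets $A\subset\HH^3$. Given $M=\Gamma\backslash\HH^3$, fix a nonnegative $\psi\in C_c(\HH^3)$ whose $\Gamma$-translates sum to $1$, and put $\Psi(\gamma)=\int_\gamma\psi\,ds$. Then $\Psi\in C_c(\mathscr G)$ and $\int\Psi\,d\lambda=\vol(M)$.

\begin{lemma}\label{link}
Let $\cG\subset\mathscr G$ be a $\Gamma$-invariant set whose distinct members are at distance at least $2r>0$. Then $\cG$ is the preimage of an $r$-thick geodesic link $C\subset M$, and
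\[
l(C)=\sum_{\gamma\in\cG}\Psi(\gamma).
\]
If $n$ members of $\cG$ meet the unit ball about $o$, then $l(C)\gg_Mn$.
\end{lemma}
\begin{proof}
Only finitely many members meet a given compact set. Their union is therefore a closed embedded $1$-manifold in $\HH^3$, and its quotient is a compact embedded $1$-manifold in $M$. The length formula follows by unfolding. A geodesic meeting the unit ball has length at least $2$ in the ball of radius $2$, and that ball maps to $M$ with bounded multiplicity.
\end{proof}

A lower bound for $\kappa$ is stronger than a lower bound for the distance, and it forces equidistribution.

\begin{lemma}\label{equi}
Fix $c>0$. For small $r$, let $C_r\subset M$ be a geodesic link with preimage $\cG_r$ and with $l(C_r)\geq cr^{-2}$. Assume that $\kappa(\gamma,\gamma')\geq r$ for all distinct $\gamma,\gamma'\in\cG_r$ at distance at most $1$. Then
\[
\nu_r:=\frac{\vol(M)}{l(C_r)}\sum_{\gamma\in\cG_r}\mathrm{Dirac}_\gamma\longrightarrow\lambda
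\]
vaguely as $r\to0$. Consequently $C_r$ becomes equidistributed in the unit tangent bundle.
\end{lemma}
\begin{proof}
Fix a compact subset of $\{Q=1\}$. If two of its points $v,w$ are close enough, then $\dist(\gamma_v,\gamma_w)\leq1$. If they also represent distinct members of $\cG_r$, then by \eqref{cross}
\[
2r\leq|b(v,w)|=|q(v-w)|\leq\|v-w\|^2.
\]
Since $\dim\mathscr G=4$, a ball of radius $t\geq\sqrt r$ in the compact set contains $O(t^4r^{-2})$ members, and so has $\nu_r$-measure $O(t^4)$. Hence the $\nu_r$ are vaguely precompact, and every limit is absolutely continuous with respect to $\lambda$.

A limit is also $\Gamma$-invariant. By ergodicity of the geodesic flow on $M$, it is a multiple of $\lambda$. The multiple is $1$, because $\int\Psi\,d\nu_r=\vol(M)$. For the last assertion, lift a continuous function on the unit tangent bundle of $M$, multiply it by $\psi$, and integrate along geodesics in both directions to get an element of $C_c(\mathscr G)$.
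\end{proof}

\subsection{Common perpendiculars}
We count perpendiculars by integrating a kernel against a product of equidistributed measures. This follows the treatment of intersections on surfaces by Lalley \cite{La} and by Jung and Sardari \cite{JS}.

\begin{lemma}\label{perp}
The formula of Corollary \ref{cor1} holds whenever $\nu_r\to\lambda$.
\end{lemma}
\begin{proof}
Suppose that $\gamma,\gamma'$ have distance in $(0,\rho_0)$ and twist angle in $(\theta_1,\theta_2)$. Let $K(\gamma,\gamma')$ be the value of $\psi$ at the foot on $\gamma$ of their common perpendicular. For all other pairs put $K=0$. By unfolding,
\[
I_{\rho_0,\theta_1,\theta_2}(C_r)=\sum_{\gamma,\gamma'\in\cG_r}K(\gamma,\gamma')=\frac{l(C_r)^2}{\vol(M)^2}\iint K\,d\nu_r\,d\nu_r.
\]
The kernel is bounded, compactly supported, and continuous almost everywhere for $\lambda\times\lambda$. So the double integral tends to $\iint K\,d\lambda\,d\lambda$. By \eqref{jac1},
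\[
\int K(\gamma,\gamma')\,d\lambda(\gamma')=\Psi(\gamma)\int_0^{\rho_0}\int_{\theta_1}^{\theta_2}\left(\sinh^2\rho+\sin^2\theta\right)d\theta\,d\rho,
\]
and it remains to use $\int\Psi\,d\lambda=\vol(M)$.
\end{proof}

\section{Arithmetic Links}

\subsection{Rational structure}
Let $M_0=\Gamma_0\backslash\HH^3$ be closed, orientable and arithmetic. We use the following facts from \cite[Chapters 3 and 8]{MR}. The field $k$ has exactly one complex place. The preimage in $SL_2(\CC)$ of the subgroup generated by the squares in $\Gamma_0$ spans, over $k$, a quaternion division algebra $\cA\subset M_2(\CC)$ that ramifies at every real place. Over the integers of $k$ it spans an order $\cO$, and the image in $G$ of the norm one group $\cO^1$ is commensurable with $\Gamma_0$. Conjugation by $\Gamma_0$ preserves
\[
V=\cA\cap W\qquad\text{and}\qquad\cL=\cO\cap W.
\]
On $V$ the form $-Q$ is the reduced norm, so $Q(v)\neq0$ for $v\neq0$.

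Assume that $[k:F]=2$. Write $k=F(\omega)$ with $\omega=i\sqrt\Delta$ and $0<\Delta\in F$. The complex place of $k$ lies over the identity embedding of $F$. So $F$ is totally real, and every other embedding $\sigma$ of $F$ extends to two real embeddings of $k$. The space $V$ has dimension $6$ over $F$, and $V\otimes_F\RR=W$. On $V$ we have
\[
Q=P+\omega q_0,\qquad q_0=q/\sqrt\Delta,
\]
where $P$ and $q_0$ are $\Gamma_0$-invariant quadratic forms over $F$. Put $b_0=b/\sqrt\Delta$.

\begin{lemma}\label{witt}
The form $P$ is negative definite at every $\sigma\neq\mathrm{id}$, and $q_0$ is isotropic over $F$. If $M_0$ contains no immersed closed totally geodesic surface, then $b_0(v,w)\neq0$ for any two $F$-independent $v,w\in V$ with $q_0(v)=q_0(w)=0$.
\end{lemma}
\begin{proof}
For $\sigma\neq\mathrm{id}$ we have $V\otimes_{F,\sigma}\RR=V_1\oplus V_2$, corresponding to the two real places of $k$ over $\sigma$. The forms $Q_j$ induced by $Q$ on $V_j$ are negative definite, because $\cA$ ramifies there. On this space $P=(Q_1+Q_2)/2$, and $q_0$ is a nonzero multiple of $Q_1-Q_2$. So $P$ is negative definite. The form $q_0$ has six variables and is indefinite at every real place, so it is isotropic by the Hasse--Minkowski theorem.

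Suppose that $v,w$ are independent null vectors with $b_0(v,w)=0$. Then $Q(v)$, $Q(w)$ and $B(v,w)$ lie in $F$. Multiplying both vectors by $\omega$ if necessary, we may assume that $Q(v)>0$. Subtracting an $F$-multiple of $v$ from $w$, we may assume that $B(v,w)=0$. Now $v^2,w^2\in F^\times$ and $vw=-wv$, so $v$ and $w$ generate a quaternion division algebra $\cA_0\subset\cA$ over $F$.

This algebra splits at the identity embedding, since $Q(v)>0$. It ramifies at every other $\sigma$, since $Q(v)=P(v)$ and $Q(w)=P(w)$ are negative there. Hence the norm one group of the order $\cO\cap\cA_0$ is conjugate to a cocompact Fuchsian group. A subgroup of finite index in it lies in $\Gamma_0$, and gives an immersed closed totally geodesic surface in $M_0$.
\end{proof}

\subsection{Counting points on quadrics}
We need two known counting results. The first is the case of quadrics in the theorem of Franke, Manin and Tschinkel on flag varieties. Absolute values are normalized as moduli of Haar measure. A \textit{height} on $\mathbb P^5(F)$ means a product over all places of norms, almost all of which are the maximum norm in a fixed basis. Any two heights have bounded ratio.

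\begin{theorem}[\cite{FMT}]\label{fmt}
Let $Y\subset\mathbb P^5$ be a smooth quadric over a number field $F$, with $Y(F)\neq\emptyset$. Then the number of points of $Y(F)$ of height at most $X$ is $\asymp X^4$ as $X\to\infty$.
\end{theorem}

The second is a case of the counting theorem for affine symmetric spaces.

\begin{theorem}[\cite{DRS,EM}]\label{em}
Let $P(v_0)=a\neq0$. Let $\Lambda$ be a lattice in $SO(W,P)^\circ$ that meets the stabilizer of $v_0$ in a lattice of that stabilizer. Let $\Omega\subset W$ be a sufficiently small ball about a nonzero point of the cone $P=0$. Then $\#(\Lambda v_0\cap X\Omega)\asymp X^4$ as $X\to\infty$.
\end{theorem}

Indeed, the sets $X\Omega\cap\{P=a\}$ have invariant volume $\sim c_\Omega X^4$, where $c_\Omega>0$ depends continuously on the radius of $\Omega$. They are therefore well rounded, and \cite[Theorem 1.4]{EM} applies.

\subsection{Proof of Theorem \ref{main1}}
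In each case we construct, for small $r$, a $\Gamma$-invariant set $\cG_r\subset\mathscr G$ such that
\begin{itemize}
\item[(i)] $\kappa(\gamma,\gamma')\geq\sinh2r$ for distinct members at distance at most $1$, and
\item[(ii)] the unit ball about $o$ meets $\gg r^{-2}$ members.
\end{itemize}
By (i) and \eqref{kappa}, distinct members are at distance at least $2r$. Lemma \ref{link} and (ii) then give an $r$-thick link with $l(C_r)\gg r^{-2}$, and \eqref{density} gives the reverse bound. Lemma \ref{equi} gives equidistribution, and Lemma \ref{perp} gives Corollary \ref{cor1}.

\medskip
\textbf{Case (a).} Take $\Gamma=\Gamma_0$. For each place $u$ of $F$ other than the identity, we define a $\Gamma$-invariant norm on $V\otimes_FF_u$. If $u$ is real, let $\|v\|_u=|P(v)|_u^{1/2}$, which is a norm by Lemma \ref{witt}. If $u$ is finite, let $\|v\|_u=\min\{|t|_u:v\in t\cL_u\}$, where $\cL_u$ is the completion of $\cL$. For nonzero $v\in V$ put
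\[
h(v)=\prod_{u\neq\mathrm{id}}\|v\|_u.
\]
Let $Y$ be the projective quadric $q_0=0$. For $[v]\in Y(F)$, define the \textit{discriminant} and the height by
\[
d([v])=Q(v)h(v)^2\in\RR^\times,\qquad H([v])=\|v\|\,h(v).
\]
Both are well defined by the product formula. The discriminant is $\Gamma$-invariant, and $|d|\leq H^2$.

We have $|b_0(v,w)|_u\leq A_u\|v\|_u\|w\|_u$, with $A_u=1$ for almost all $u$. If $[v]\neq[w]$ in $Y(F)$, then $b_0(v,w)\neq0$ by Lemma \ref{witt}, and the product formula gives
\[
1\leq|b_0(v,w)|\,h(v)h(w)\prod_{u\neq\mathrm{id}}A_u.
\]
If both discriminants are positive, it follows from \eqref{cross} that
\begin{equation}\label{repulsion}
\kappa(\gamma_v,\gamma_w)\geq\frac{c_1}{\sqrt{d([v])\,d([w])}},
\end{equation}
where $c_1>0$ depends only on $M$. Hence (i) holds for
\[
\cG_r=\{\gamma_v:[v]\in Y(F),\ 0<d([v])\leq D\},\qquad D=c_1/\sinh2r.
\]
By \eqref{repulsion}, distinct points $[v]$ here give distinct geodesics.

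To prove (ii), consider the nonempty open set
\[
U=\{[v]\in Y(\RR):2Q(v)>\|v\|^2\}.
\]
By \eqref{origin}, the geodesics of its points meet the unit ball. The group $O(W,q)$ is transitive on $Y(\RR)$. Its subgroup $O(V,q_0)$ is dense, since every isometry is a product of reflections and $V$ is dense in $W$. By compactness there are $g_1,\ldots,g_n\in O(V,q_0)$ such that the sets $g_j^{-1}U$ cover $Y(\RR)$. Each $g_j$ changes $H$ by a bounded factor. So Theorem \ref{fmt} shows that $U$ contains $\gg D^2$ points of $Y(F)$ with $H\leq\sqrt D$. These points satisfy $0<d\leq D$, which proves (ii).

\medskip
\textbf{Case (b).} Since $F\neq\QQ$, Lemma \ref{witt} shows that $P$ is anisotropic on $V$. Fix a nonzero $v_0\in\cL$ and put $a=P(v_0)\neq0$. For a large integer $N$, let
\[
\mathcal S=\{v\in v_0+N\cL:P(v)=a\}.
\]
Let $v\neq w$ be in $\mathcal S$. Then $2P((v-w)/N)$ is a nonzero algebraic integer of $F$, as it is the trace from $k$ to $F$ of an integer. By definiteness, its conjugate under each $\sigma\neq\mathrm{id}$ has absolute value at most $8|a^\sigma|/N^2$. This is at most $1$ for large $N$, and then $|P(v-w)|\geq N^2/2$. We fix such an $N$ with $N^2\geq40|a|$. Since $\re B(v,w)=a-P(v-w)/2$, we obtain
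\begin{equation}\label{gap}
|\re B(v,w)|\geq9|a|.
\end{equation}

Let $\Gamma$ be the kernel of the action of $\Gamma_0$ on $\cL/N\cL$. It preserves
\[
\mathcal S_D=\{v\in\mathcal S:D/2<q(v)<D\}.
\]
Take $D=|a|/\sinh2r$, with $r$ so small that $D\geq|a|$, and put $\cG_r=\{\gamma_v:v\in\mathcal S_D\}$.

For distinct $v,w\in\mathcal S_D$ we may write
\[
\sqrt{Q(v)}\sqrt{Q(w)}=i\xi,\qquad\xi=\sqrt{q(v)-ia}\,\sqrt{q(w)-ia},
\]
with principal square roots in $\xi$. Then $|\xi|\leq2D$ and $|\arg\xi|\leq2|a|/D$, so that $|\im\xi|\leq4|a|$. By \eqref{cosh}, $B(v,w)=\pm i\xi\cosh(\rho+i\theta)$. Taking real parts gives
\[
|\re B(v,w)|\leq2D\,\kappa(\gamma_v,\gamma_w)+4|a|\cosh\rho.
\]
If $\rho\leq1$, then $4\cosh\rho<7$, and \eqref{gap} yields $\kappa(\gamma_v,\gamma_w)\geq|a|/D=\sinh2r$. This proves (i), and it also shows that $\gamma_v\neq\gamma_w$.

Let $\Lambda$ be the group of elements of $SO(V,P)\cap SO(W,P)^\circ$ that preserve $\cL$ and act trivially on $\cL/N\cL$. Then $\Lambda v_0\subset\mathcal S$. The form $P$ is definite at every $\sigma\neq\mathrm{id}$. So by the theorem of Borel and Harish-Chandra, applied to $V$ and to the orthogonal complement of $v_0$, the hypotheses of Theorem \ref{em} hold. Let $\Omega$ be a small ball about $\frac{\sqrt3}2e^{\pi i/4}e_3$, a point at which $P=0$ and $q=\|\cdot\|^2=3/4$. For $v\in\Omega$ we have $1/2<q(v)<1$ and $\|v\|^2<2q(v)$. Hence the $\gg D^2$ points of $\Lambda v_0\cap\sqrt D\,\Omega$ lie in $\mathcal S_D$, and by \eqref{origin} their geodesics meet the unit ball. This proves (ii) and completes the proof of Theorem \ref{main1}.

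\section{Packings of a Given Radius}

\subsection{An explicit lattice}
Let $\omega=i\sqrt3$ and $k=\QQ(\omega)$. Let $\cA\subset M_2(\CC)$ be the quaternion algebra over $k$ with anticommuting generators satisfying $\mathbf i^2=-1$ and $\mathbf j^2=\omega$. Write an element of $V=\cA\cap W$ as $z_0\mathbf i+z_1\mathbf j+z_2\mathbf{ij}$, where $z_j=s_j+\omega t_j$ with $s_j,t_j\in\QQ$. Then $Q=-z_0^2+\omega(z_1^2+z_2^2)$, and
\[
q/\sqrt3=-2s_0t_0+n,\qquad n=s_1^2+s_2^2-3t_1^2-3t_2^2.
\]
Here $n$ is the norm form of the rational quaternion algebra $(-1,3)$, which ramifies exactly at $2$ and $3$. So $n$ is anisotropic, and $q/\sqrt3$ has Witt index one over $\QQ$. In particular $\cA$ is a division algebra, since a zero of $Q$ would span a totally isotropic plane $kv$.

The set $\mathcal N=\ZZ^4\cup(\ZZ+\frac12)^4$ is a maximal order of $(-1,3)$. The form $n$ is integral on it, and its bilinear form has determinant $144/4=36$. In this section we put
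\[
\cL=3^{-1/4}\left\{v\in V:2s_0\in\ZZ,\ t_0\in\ZZ,\ (s_1,s_2,t_1,t_2)\in\mathcal N\right\}\subset W.
\]
Then $q$ is integral on $\cL$, where it is the sum of a hyperbolic plane and $(\mathcal N,n)$. In the coordinates \eqref{coords} the Gram matrix of $b$ has determinant $\pm64$. So $\cL$ has covolume $\sqrt{36/64}=3/4$ with respect to $dx\,dy$.

The norm one group of an order of $\cA$ gives a cocompact lattice in $G$, and it preserves a lattice in $V$. We fix a torsion-free subgroup $\Gamma$ of finite index that preserves $\cL$, and put $M=\Gamma\backslash\HH^3$.

Let $\mathcal P$ be the set of primitive $v\in\cL$ with $q(v)=0$. Because the Witt index is one,
\begin{equation}\label{nonzero}
b(v,w)\in\ZZ\setminus\{0\}\qquad\text{for }v,w\in\mathcal P,\ w\neq\pm v.
\end{equation}
By \eqref{kappa}, \eqref{cross} and Lemma \ref{link}, the geodesics $\gamma_v$ with $v\in\mathcal P$ and $0<Q(v)\leq D$ project to a geodesic link $C(D)\subset M$. Each of them comes from exactly two such vectors.

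\subsection{The length of the link}
Let $m$ be the measure on the cone $q=0$ defined by
\[
\int f\,dm=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_{|q|<\varepsilon}f\,dx\,dy.
\]
For a prime $p$, let $\sigma_p=\lim_jp^{-5j}\#\{v\in\cL/p^j\cL:q(v)\equiv0\bmod p^j\}$. Define $\sigma_p^*$ in the same way, counting only $v\notin p\cL$. Writing $v=pv'$ for the other vectors shows that $\sigma_p^*=(1-p^{-4})\sigma_p$.

\begin{lemma}\label{series}
We have
\[
\mathfrak S:=\prod_p\sigma_p^*=\frac{540}{91\,\pi^2\zeta(3)}.
\]
\end{lemma}
\begin{proof}
For $p\geq5$, the reduction of $n$ is the determinant on $M_2(\mathbb F_p)$. So $q$ is split modulo $p$ and has $(p^2+1)(p^3-1)$ nonzero zeros, all nonsingular. By Hensel's lemma,
\[
\sigma_p^*=(1+p^{-2})(1-p^{-3}).
\]

For $p=2,3$, the structure of the local maximal order \cite[Chapter 13]{Vo} gives
\[
q\cong st+n_p(z)-p\,n_p(z')
\]
over $\ZZ_p$, where $n_p$ is the binary norm form of the unramified quadratic extension. A primitive zero modulo $p^2$ has $(s,t,z)\not\equiv0\bmod p$, since otherwise $q\equiv-p\,n_p(z')\not\equiv0\bmod p^2$. The form $st+n_p(z)$ has $(p^2+1)(p-1)$ nonzero zeros modulo $p$, all nonsingular, and $z'$ is free. Hence
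\[
\sigma_p^*=(1+p^{-2})(1-p^{-1}).
\]
Multiplying, and using $\zeta(2)/\zeta(4)=15/\pi^2$, we get $\mathfrak S=\frac{15}{\pi^2\zeta(3)}\cdot\frac47\cdot\frac9{13}$.
\end{proof}

\begin{proposition}\label{length}
As $D\to\infty$, we have
\[
\frac{l(C(D))}{\vol(M)}\sim\frac\pi3\,\mathfrak S\,D^2.
\]
\end{proposition}
\begin{proof}
Let $f$ be smooth with compact support in $W\setminus\{0\}$. The circle method for quadratic forms in at least five variables \cite[Theorem 5]{HB} gives
\[
\lim_{X\to\infty}X^{-4}\sum_{v\in\cL,\ q(v)=0}f(v/X)=\frac43\prod_p\sigma_p\int f\,dm,
\]
where $4/3$ is the reciprocal of the covolume. Summing dyadically, there are $O(X^4)$ nonzero null vectors of norm at most $X$, for all $X>0$. This justifies M\"obius inversion, which gives
\begin{equation}\label{prim}
\lim_{X\to\infty}X^{-4}\sum_{v\in\mathcal P}f(v/X)=\frac43\,\mathfrak S\int f\,dm.
\end{equation}
The same bound controls a neighborhood of the origin. By approximation from above and below, \eqref{prim} therefore holds for every bounded function on the cone that has bounded support and is continuous $m$-almost everywhere.

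Take $X=\sqrt D$, and let $f(v)=\Psi(\gamma_v)$ if $0<Q(v)\leq1$ and $f(v)=0$ otherwise. Its support is bounded by \eqref{origin}. The sum in \eqref{prim} equals $2l(C(D))$ by Lemma \ref{link}. By \eqref{jac2}, the integral equals $\frac\pi2\int\Psi\,d\lambda=\frac\pi2\vol(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Fix $r>0$. For a prime $p\geq5$, let $\Gamma_p$ be the kernel of the action of $\Gamma$ on $\cL/p\cL$, and put
\[
M_p=\Gamma_p\backslash\HH^3,\qquad D=\frac p{2\sinh2r}.
\]
For each totally isotropic subspace $E\subset\cL/p\cL$ of dimension $3$, let
\[
\cG_E=\{\gamma_v:v\in\mathcal P,\ 0<Q(v)\leq D,\ v\bmod p\in E\}.
\]
This set is $\Gamma_p$-invariant. For distinct members $\gamma_v,\gamma_w$, the integer $b(v,w)$ is divisible by $p$, and it is nonzero by \eqref{nonzero}. So $\kappa(\gamma_v,\gamma_w)\geq p/(2D)=\sinh2r$, and $\cG_E$ defines an $r$-thick link $C_E\subset M_p$.

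We now average over $E$. By Witt's theorem, each nonzero null vector modulo $p$ lies in the same proportion of the subspaces $E$. That proportion is
\[
\frac{p^3-1}{(p^2+1)(p^3-1)}=\frac1{p^2+1}.
\]
Thus every component of the preimage of $C(D)$ in $M_p$ belongs to this proportion of the links $C_E$. For some $E$ we therefore have
\[
\frac{l(C_E)}{\vol(M_p)}\geq\frac1{p^2+1}\cdot\frac{l(C(D))}{\vol(M)}.
\]
Let $p\to\infty$. By \eqref{density}, Proposition \ref{length} and Lemma \ref{series},
\[
\delta(r)\geq\pi\sinh^2r\cdot\frac\pi3\,\mathfrak S\cdot\frac1{4\sinh^22r}=\frac{\pi^2\mathfrak S}{48\cosh^2r}=\frac{45}{364\,\zeta(3)\cosh^2r}.
\]

It remains to bound $\delta(r)$ below for large $r$. Consider the $(j,1)$ Dehn fillings of the figure-eight knot complement. For large $j$ they are closed hyperbolic manifolds of volume less than $2.03$, whose core geodesics have lengths $l_j\sim c/j^2$ with $c>0$ \cite{NZ}. By Meyerhoff's tube theorem \cite{Me}, the core is $r_j$-thick for some $r_j$ with $\sinh^2r_j\sim\sqrt3/(4\pi l_j)$. Hence $r_j\to\infty$ and $r_{j+1}-r_j\to0$. Given a large $r$, take the first $j$ with $r_j\geq r$. Then $r_j-r\to0$ as $r\to\infty$, so the tube of radius $r$ has volume tending to $\sqrt3/4$. It follows that $\liminf_{r\to\infty}\delta(r)>1/5$. Together with the first assertion, this completes the proof of Theorem \ref{main2}.

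\appendix
\section{Jacobian computations}
We express $\lambda$ in the two sets of coordinates used above. A $G$-invariant measure on $\mathscr G$ is unique up to a constant. We find the constants from Crofton's formula: the $\lambda$-measure of the geodesics meeting a surface, counted with multiplicity, is half of its area.

First describe a geodesic by its position relative to $\gamma_{e_3}$. Let $\rho>0$ be the distance, $\theta\in[0,\pi)$ the twist angle, $t\in\RR$ the position of the foot of the common perpendicular, and $\varphi\in[0,2\pi)$ the direction of that perpendicular. With $\mu=\rho+i\theta$ and $\tau=t+i\varphi$, the geodesic is represented by
\[
\exp(\tau e_3/2)\exp(\mu e_1)\,e_3\exp(-\tau e_3/2)=\begin{pmatrix}\cosh\mu&-e^{\tau}\sinh\mu\\ e^{-\tau}\sinh\mu&-\cosh\mu\end{pmatrix}.
\]
The invariant holomorphic $2$-form on $\{Q=1\}$ is $dv_{11}\wedge dv_{12}/v_{12}=\sinh\mu\,d\mu\wedge d\tau$. So $\lambda$ has density proportional to $|\sinh\mu|^2=\sinh^2\rho+\sin^2\theta$. The boundary of the tube of radius $R$ has area $\pi\sinh2R$ per unit length. Hence the geodesics with $\rho<R$ have measure $\frac\pi4\sinh2R$ per unit of $t$. This equals $\int_0^R\int_0^\pi|\sinh\mu|^2\,d\theta\,d\rho$, and therefore
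\begin{equation}\label{jac1}
d\lambda=\frac1{2\pi}\left(\sinh^2\rho+\sin^2\theta\right)d\rho\,d\theta\,dt\,d\varphi.
\end{equation}

Next restrict $m$ to $0<Q\leq1$ and push it forward under $v\mapsto\gamma_v$. The result is $G$-invariant, because $G$ preserves $Q$ and $dx\,dy$. In the coordinates \eqref{coords} we have $dm=dx\,dy/(2|x|)$, with $y$ ranging over the plane $x^\perp$. By \eqref{origin}, $s:=|y|/|x|=\tanh\dist(o,\gamma_v)$. So the geodesics meeting the ball of radius $R$ about $o$ receive mass
\[
\int_0^{\tanh R}2\pi s\int_{|x|^2\leq(1-s^2)^{-1}}\frac{|x|}2\,dx\,ds=\pi^2\int_0^{\tanh R}\frac{s\,ds}{(1-s^2)^2}=\frac{\pi^2}2\sinh^2R.
\]
Their $\lambda$-measure is $\pi\sinh^2R$. Hence for every $\Phi\in C_c(\mathscr G)$,
\begin{equation}\label{jac2}
\int_{0<Q\leq1}\Phi(\gamma_v)\,dm(v)=\frac\pi2\int\Phi\,d\lambda.
\end{equation}

\end{document}
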